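# Completeness of the rugged invariants of 2D gyrokinetics in Fourier-Hankel space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional gyrokinetics, truncated in both the wavenumber $k$ and the Hankel variable $b$, conserves the electrostatic energy $E$ and the free energy $W$. Its absolute equilibria rest on the conjecture that no other invariant survives. We prove, for all low-pass truncations with $5\le k_{max}\le b_{max}<\infty$, that every conserved functional continuous in the norm $(E+W)^{1/2}$ is a function of $E$ and $W$. The same holds for functionals that are merely monotone in time. No assumption is made on degree, smoothness, locality or translation invariance. With the Fourier truncation alone, the complete list is $E$ and the family $G(v)$. Both results follow from a reachability theorem: states with the same invariants and $E>0$ are joined by finitely many exact solutions, with jumps of arbitrarily small total size.

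## I. INTRODUCTION

The method of absolute equilibria [1,2] begins with a list. One truncates an ideal system, writes down the invariants that survive (the "rugged" ones), and uses their Gibbs ensemble as a guide to the spectral transfers. A missing invariant changes the ensemble and may change the predicted direction of a cascade. In gyrokinetics the velocity dimension supplies a continuum of candidates, and a new invariant of the three-dimensional equations was found only recently [3]. We determine the list for the truncated two-dimensional system, after recalling the model and what is known about it.

### A. the model

The electrostatic slab model [4–6] in a square periodic box is

$$
\begin{aligned}
\partial_t\hat g(k,v)&=\sum_{p+q=k}(p\times q)\,J_0(|p|v)\,\hat\varphi(p)\,\hat g(q,v),\\
\hat\varphi(k)&=\beta_k\int_0^\infty J_0(|k|v)\,\hat g(k,v)\,v\,dv ,
\end{aligned}\tag{1}
$$

with $p\times q=p_xq_y-p_yq_x$. Units are chosen so that the wavevectors form $\mathbb Z^2$. The response $\beta_k$ may be any positive even function, isotropic or not.

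The Hankel transform $g_k(b)=\int_0^\infty J_0(bv)\hat g(k,v)v\,dv$ is an $L^2$ isometry. It gives $\hat\varphi(k)=\beta_kg_k(|k|)$, and it turns multiplication by $J_0(rv)$ into the circular mean

$$
(C_ru)(b)=\frac1\pi\int_0^\pi u\big(\sqrt{b^2+r^2+2br\cos\theta}\big)\,d\theta=\int_0^\infty\kappa(b,r,c)\,u(c)\,c\,dc .\tag{2}
$$

The kernel is symmetric in its three arguments. It vanishes unless $|b-r|<c<b+r$, where

$$
\kappa(b,r,c)=\frac2\pi\Big[\big(c^2-(b-r)^2\big)\big((b+r)^2-c^2\big)\Big]^{-1/2}.\tag{3}
$$

Write $N=k_{max}$ and $B=b_{max}$. We keep the wavevectors in $\mathbb K=\{k\in\mathbb Z^2:0<|k|<N\}$ and the band $0\le b\le B$, and assume throughout that

$$5\le N\le B\le\infty .$$

The case $B=\infty$ is the Fourier truncation alone. Let $1_I$ denote multiplication by the indicator of $I$. Put $P=1_{(0,B)}$, and let $M_r=PC_rP$ act on $H=L^2((0,B),b\,db)$. With $a_k=\sqrt{\beta_k}\,g_k(|k|)$, the truncated system is

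$$
\dot g=L(a)g,\qquad L(a)=\sum_{s\in\mathbb K}\sqrt{\beta_s}\,a_sL_s,\qquad (L_sg)_k=(s\times k)M_{|s|}g_{k-s}.\tag{4}
$$

Modes outside $\mathbb K$ are zero. Evaluating (4) at $b=|k|$ gives

$$
\dot a=A(g)a,\qquad A(g)_{kp}=\sqrt{\beta_k\beta_p}\,(p\times k)\,(M_{|p|}g_{k-p})(|k|).\tag{5}
$$

Let $U$ be the Euclidean space of vectors with $a_{-k}=\bar a_k$. Let $\mathcal H$ be the real Hilbert space of fields with $g_k\in H$ and $g_{-k}=\bar g_k$. The phase space $X\subset\mathcal H$ consists of the fields that are bounded and continuous in $b$.

Since $L_s^*=-L_{-s}$, the operator $L(a)$ is skew. The symmetry of $\kappa$ gives $A(g)\in so(U)$. Hence

$$E=\frac\pi2|a|^2,\qquad W=\|g\|^2=\sum_k\int_0^B|g_k|^2\,b\,db$$

are conserved. The $M_r$ are contractions in both the supremum and the $L^2$ norms, and $|a|$ is constant, so (4) has unique global solutions in $X$. When $B=\infty$, $L(a)$ is skew at each $v$ separately, and $G(v)=\frac12\sum_k|\hat g(k,v)|^2$ is conserved as well.

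### B. rugged invariants and absolute equilibria

Zhu and Hammett [5] built the absolute equilibria of the Fourier-truncated system from $E$ and $G(v)$, the invariants known to survive. Zhu [6] added the Hankel truncation. Following Kraichnan [7], he tested the family $W_T=\int T(v)G(v)v\,dv$, argued that only $W$ remains, and conjectured that $E$ and $W$ are the only rugged invariants. His ensemble and its spectra depend on that conjecture.

The closest completeness result is that of Adkins [9], who classified the quadratic nonlinear invariants of local gyrokinetics. His physical setting is much wider than ours, but it is untruncated and limited to quadratic quantities. It does not settle the truncated problem, because a truncation can create invariants as well as destroy them. For instance, any real symmetric operator $Y$ commuting with all the $M_r$ would give the invariant $\sum_k\langle g_k,Yg_k\rangle$.

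### C. the objective of this paper

We classify the invariants without restricting their form. We require only continuity in the norm $(E+W)^{1/2}$.

A narrow bump at $b=|k|$ changes $a_k$ at an arbitrarily small cost in $W$. The completion of $X$ in this norm is therefore $\bar X=U\times\mathcal H$, with points $z=(a,h)$. For $B<\infty$, the continuous functionals on $\bar X$ include:

- every continuous function of the potential;
- the free energy in any range of $k$ and $b$;
- every $W_T$ with $T$ bounded or integrable;
- $G(v)$ and the higher Casimirs $\int g(\mathbf R,v)^n\,d^2\mathbf R$ at each fixed $v$.

Call two points of $\bar X$ *equivalent* if they have the same $E$ and $W$ when $B<\infty$, or the same $E$ and almost everywhere the same $G(v)$ when $B=\infty$. Write $z\rightsquigarrow z'$ if there are solutions $g^n$ in $X$ and times $t_n\ge0$ with $g^n(0)\to z$ and $g^n(t_n)\to z'$ in $\bar X$. This is the prolongation relation of Auslander and Seibert [10]. It is closed under limits.

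**Theorem.** *Let $5\le N\le B\le\infty$.*

*(i) Let $z,z'$ be equivalent, with $E>0$. For every $\varepsilon>0$ there is a finite chain $z=z_0\rightsquigarrow z_1\rightsquigarrow\dots\rightsquigarrow z_n$ with $z_n$ within $\varepsilon$ of $z'$.*

*(ii) Let $F:\bar X\to\mathbb R$ be continuous and non-increasing along every solution of (4). Then $F$ is a function of $E$ and $W$ if $B<\infty$, and of $E$ and $G(\cdot)$ if $B=\infty$. In particular, this describes all continuous conserved functionals.*

The proof shows first that a freely chosen potential could produce any rearrangement of $g$ allowed by the invariants. It then shows that the self-consistent potential can be steered at no cost in $E$ or $W$.

Several tools have precedents. Abel equations underlie the support theorems of integral geometry [11]. Lie brackets and fast controls were applied to Galerkin fluid models in Refs. [12,13]. Polynomial approximation in a parameter comes from ensemble control [14]. Perturbations that carry no field are also used by Adkins [9].

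## II. RUGGED INVARIANTS IN FOURIER-HANKEL SPACE

### A. the truncated gyroaverages

In this subsection $B<\infty$. We repeatedly use the fact that $(C_ru)(b)$ involves $u$ only on $(b-r,b+r)$.

**Lemma 1.** *Let $I=(\alpha,\alpha+\delta)$ with $\alpha>0$ and $0<\delta\le r$. Then $\Gamma=1_{I+r}C_r1_I:L^2(I)\to L^2(I+r)$ and its adjoint are injective. The operator $\Gamma$ is also injective when $\alpha=0$.*

*Proof.* For $t,c\in I$, Eq. (3) gives $\kappa(t+r,r,c)=(c-t)_+^{-1/2}\omega(t,c)$, where

$$\omega(t,c)=\tfrac2\pi\big[(c+t)(c+t+2r)(2r+t-c)\big]^{-1/2}$$

is smooth and positive on $\bar I\times\bar I$. Multiply the equation $(\Gamma u)(t+r)=0$ by $(t-t')_+^{-1/2}$ and integrate over $t$. This gives

$$
\int_{t'}^{\alpha+\delta}\tilde\omega(t',c)u(c)\,dc=0,\qquad
\tilde\omega(t',c)=c\int_0^1\frac{\omega(t'+\theta(c-t'),c)}{\sqrt{\theta(1-\theta)}}\,d\theta .
$$

The function $\tilde\omega$ is smooth and positive. Differentiation in $t'$ yields a homogeneous Volterra equation of the second kind, so $u=0$. The adjoint is treated in the same way, integrating from the other end. If $\alpha=0$, apply the result on $(\alpha',\delta)$ and let $\alpha'\to0$. ∎

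**Lemma 2.** *Let $2r<B$.*

*(a) The kernel of $D_r=M_{2r}M_r-M_rM_{2r}$ consists exactly of the functions vanishing on $(B-2r,B)$.*

*(b) If $M_r\mathcal N\subset\mathcal N$ and all elements of the subspace $\mathcal N$ vanish on $(B-r,B)$, then $\mathcal N=0$.*

*(c) $\ker M_r\cap\ker M_{2r}=0$.*

*Proof.* (a) Put $P'=1-P$. Since $C_r$ and $C_{2r}$ commute,

$$D_r=PC_rP'C_{2r}P-PC_{2r}P'C_rP .$$

Both terms annihilate functions supported in $(0,B-2r)$.

Conversely, suppose $D_ru=0$. Set $I_1=(B-2r,B-r)$, $I_2=I_1+r$ and $I_3=I_1+2r$. The first term of $D_ru$ vanishes on $I_1$, so

$$(1_{I_1}C_{2r}1_{I_3})(1_{I_3}C_r1_{I_2})u=0 .$$

Two applications of Lemma 1 give $u=0$ on $I_2$. The second term of $D_ru$ is then zero, and on $I_2$ the equation reads

$$(1_{I_2}C_r1_{I_3})(1_{I_3}C_{2r}1_{I_1})u=0 .$$

Hence $u=0$ on $I_1$ too.

(b) Suppose all elements of $\mathcal N$ vanish on $(t,B)$, with $0<t\le B-r$. Put $I=(\max(t-r,0),t)$, so that $I+r\subset(t,B)$. For $u\in\mathcal N$ we have $0=1_{I+r}M_ru=1_{I+r}C_r1_Iu$. Thus $u=0$ on $I$. Finitely many such steps reach the origin.

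(c) Apply (a) and then (b) to the common kernel. ∎

Let $m\ge4$ be the largest value of $k_y$ on $\mathbb K$, and let $p_0$ be the rightmost point of the row $k_y=m$. It is an extreme point of the convex hull of $\mathbb K$. Define

$$\mathbb K'=\mathbb K\setminus\{\pm p_0\},\qquad \mathbb K_0=\{l\in\mathbb Z^2:0<|l|^2\le5\}.$$

Two sites $l,l'\in\mathbb K'$ are *linked* if $l'-l\in\mathbb K$ and $l\times l'\ne0$. The length of the link is $|l'-l|$. By inspection, $\mathbb K_0$ is connected by links of length 1, and each of its sites has a link of length $\sqrt2$ inside $\mathbb K_0$.

**Lemma 3.** *The links connect $\mathbb K'$. Suppose closed subspaces $V_l\subset H$, $l\in\mathbb K'$, satisfy $M_{|l'-l|}V_l\subset V_{l'}$ on every link. If $V_l\neq0$ for one $l\in\mathbb K_0$, then $V_l=H$ for all $l$.*

*Proof.* Let $Q_l$ be the orthogonal projection on $V_l$. The inclusions hold in both directions and $M_r$ is self-adjoint, so on every link

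$$Q_{l'}M_{|l'-l|}=M_{|l'-l|}Q_l .\tag{6}$$

Let $\mathcal S$ be the set of $t$ for which $1_{(t,B)}$ commutes with every $Q_l$, $l\in\mathbb K_0$.

*Step 1: $B-2\in\mathcal S$.* Given $l\in\mathbb K_0$, choose a unit lattice vector $s$, not parallel to $l$, with $s\cdot l\le0$. The sites $l+js$, $j=1,2,3$, have squared length at most 14, so they lie in $\mathbb K'$. Equation (6) gives $Q_{l+3s}D_1=D_1Q_l$. Thus $Q_l$ commutes with $D_1^*D_1$, and with the projection on its kernel. Lemma 2(a) identifies that projection as $1_{(0,B-2)}$.

*Step 2: $\mathcal S$ is dense in an interval.* Let $t\in\mathcal S$ and $r\in\{1,\sqrt2\}$, with $r<t\le B-r$. The operator $\Gamma=1_{(t,B)}M_r1_{(0,t)}$ is that of Lemma 1 with $I=(t-r,t)$. It satisfies (6) on the links of length $r$ in $\mathbb K_0$. Hence each $Q_l$, $l\in\mathbb K_0$, commutes with $\Gamma^*\Gamma$ and $\Gamma\Gamma^*$. Their support projections are $1_I$ and $1_{I+r}$, so $t\pm r\in\mathcal S$.

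On $\Omega=[B-2-\sqrt2,B-1)$, send $t$ to $t+\sqrt2$ if $t<B-1-\sqrt2$, and to $t-1$ otherwise. Both moves are allowed because $B>2+2\sqrt2$. This map is the rotation by $\sqrt2$ of a circle of length $1+\sqrt2$, which is an irrational rotation. The orbit of $B-2$ is therefore dense in $\Omega$.

*Step 3: the sites of $\mathbb K_0$.* Each $Q_l$, $l\in\mathbb K_0$, now commutes with all multiplications supported in $\Omega$. It therefore acts on $L^2(\Omega)$ as multiplication by an indicator function $\chi_l$. On a unit link, (6) gives $\chi_{l'}(b)=\chi_l(c)$ for almost all $b,c\in\Omega$ with $|b-c|<1$. So all the $\chi_l$ equal the same constant.

Put $R_l=Q_l$ if that constant is 0, and $R_l=1-Q_l$ if it is 1. Let $\mathcal N$ be the span of the ranges of the $R_l$, $l\in\mathbb K_0$. By (6), $M_1\mathcal N\subset\mathcal N$. The elements of $\mathcal N$ vanish on $\Omega\supset(B-3,B-1)$. With $I=(B-2,B-1)$, every $u\in\mathcal N$ satisfies

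$$0=1_IM_1u=1_IC_11_{I+1}u .$$

Lemma 1 gives $u=0$ on $(B-1,B)$, and Lemma 2(b) gives $\mathcal N=0$. Since some $Q_l$ is nonzero, $Q_l=1$ throughout $\mathbb K_0$.

*Step 4: the other sites.* Use induction on $|l|$. Up to a symmetry of the square, $l\in\mathbb K'\setminus\mathbb K_0$ has $l_x\ge l_y\ge0$. If $l_y>0$, then $l_x\ge2$ and we take $s=(1,0)$. If $l_y=0$, then $l_x\ge3$ and we take $s=(1,1)$.

In both cases $s\times l\neq0$, the vectors $l-s$ and $l-2s$ are shorter than $l$, and $l-3s$ is no longer than $l$. Thus $l-s$ and $l-2s$ are not extreme points of the convex hull. They lie in $\mathbb K'$ and are linked to $l$, which proves connectedness. By (6) and the induction hypothesis, the range of $1-Q_l$ lies in $\ker M_{|s|}\cap\ker M_{2|s|}$. This is zero by Lemma 2(c). ∎

### B. the algebra of the advection operators

We treat two families of operators together:

- **Case (a):** $B<\infty$, with $H$ and $M_r$ as above, and $w\equiv1$.
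- **Case (b):** $H=\mathbb C$, $M_r=1$, and $w$ is any positive even function on $\mathbb K$. Here $\mathcal H=U$.

Write $e_lf$ for the element of $\mathcal H_{\mathbb C}=\bigoplus_{\mathbb K}H$ equal to $f$ at site $l$ and zero elsewhere. Define

$$L_s(e_lf)=(s\times l)\,w_lw_{l+s}\,e_{l+s}M_{|s|}f .\tag{7}$$

In case (a) these are the operators of (4). Outside this subsection, those of case (b) are written $S_s^w$.

Conjugation is $\overline{e_lf}=e_{-l}\bar f$. Let $(\cdot,\cdot)$ be the bilinear extension of the inner product of $\mathcal H$; it pairs site $l$ with site $-l$. Let $\eta\wedge\zeta$ be the operator $\chi\mapsto(\zeta,\chi)\eta-(\eta,\chi)\zeta$. For every $Z$ that is skew for this form, as the $L_s$ are,

$$[Z,\eta\wedge\zeta]=Z\eta\wedge\zeta+\eta\wedge Z\zeta,\qquad(\eta\wedge\zeta)^*=\bar\zeta\wedge\bar\eta .\tag{8}$$

**Lemma 4.** *In both cases, the norm-closed complex Lie algebra $\mathfrak g$ generated by the $L_s$, $s\in\mathbb K$, contains $\eta\wedge\zeta$ for all $\eta,\zeta\in\mathcal H_{\mathbb C}$.*

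*Proof.* The algebra is closed under adjoints, since $L_s^*=-L_{-s}$.

*Step 1: one element of rank two.* If the top row of $\mathbb K$ has more than one point, put $p_1=p_0-(1,0)$. Otherwise $p_0=(0,m)$, and we put $p_1=(1,m-1)$. In either case $p_0\times p_1\ne0$ and $p_0-p_1\in\mathbb K$. Moreover, $\{p_0,p_1\}$ is the only pair in $\mathbb K$ with sum $p_0+p_1$.

The bracket $\Theta=[L_{p_0},L_{p_1}]$ shifts sites by $p_0+p_1$, so it acts only on the sites $-p_0$ and $-p_1$. From (7),

$$\Theta(e_{-p_1}f)=-e_{p_0}Yf,\qquad\Theta(e_{-p_0}f)=e_{p_1}Y^*f,\qquad Y=c\,M_{|p_1|}M_{|p_0|},\quad c>0 .$$

In case (a), $M_r$ is compact, because $P$ is the indicator of a disc and $J_0(rv)\to0$ as $v\to\infty$. The kernel of $Y^*Y$ is nonnegative. It is positive near the diagonal, because the set where $\kappa(\cdot,r,\cdot)>0$ in $(0,B)^2$ is open and symmetric, and contains a point over every $b$. So $Y^*Y$ leaves no proper subspace $L^2(S)$ invariant.

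By the Perron–Frobenius theorem [15], the largest eigenvalue of such an operator is simple, with an almost everywhere positive eigenfunction. The singular value decomposition of $Y$ thus gives

$$\Theta=-\sum_i\mu_i\,(e_{p_0}f_i)\wedge(e_{p_1}f_i'),\qquad\mu_1>\mu_2\ge\dots,\qquad f_1,f_1'>0 .$$

In case (b) this holds with a single term.

Put $\Theta_n=(\Theta\Theta^*)^n\Theta$. As $\Theta^2=0$, we have $[[\Theta,\Theta^*],\Theta_n]=2\Theta_{n+1}$, so all $\Theta_n$ lie in $\mathfrak g$. The norm limit of $-\mu_1^{-2n-1}\Theta_n$ gives

$$\xi\wedge e_{p_1}f_1'\in\mathfrak g,\qquad\xi=e_{p_0}f_1 .$$

*Step 2: moving the second factor.* For $l\in\mathbb K'$ let $V_l=\{f:\xi\wedge e_lf\in\mathfrak g\}$. We have $L_s\xi=0$ when $s=-p_0$ or $s=(0,1)$. Bracket once with the first of these operators and three times with the second. Each $M_r$ preserves strict positivity, so (8) shows that $V_l\ne0$ at the four sites

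$$p_1-p_0+(0,j),\qquad j=0,1,2,3 .\tag{9}$$

These are $(-1,j)$ or $(1,j-1)$. They lie in $\mathbb K'$ and are distinct up to sign, and the first lies in $\mathbb K_0$.

Now let $l$ and $l+s$ be linked, and let $f\in V_l$. Choose a site $l_*$ in (9) different from $\pm l$, $\pm(l+s)$ and $\pm(p_0+s)$. Choose a unit vector $\eta\in e_{l_*}V_{l_*}$. Then $\mathfrak g$ contains

$$D=[\xi\wedge\eta,(\xi\wedge\eta)^*]=\Pi_\xi+\Pi_\eta-\Pi_{\bar\xi}-\Pi_{\bar\eta},$$

where $\Pi$ denotes a rank-one orthogonal projection. This $D$ fixes $\xi$ and annihilates $e_lf$, $L_se_lf$ and $L_s\xi$. Hence

$$[D,[L_s,\xi\wedge e_lf]]=\xi\wedge L_se_lf ,$$

which proves $M_{|s|}V_l\subset V_{l+s}$. Lemma 3 gives $V_l=H$ on $\mathbb K'$. In case (b), only its connectedness statement is needed.

*Step 3: all wedges.* Let $\eta,\zeta$ be supported on $\mathbb K'$. Then $\xi\wedge\eta$ and $\bar\xi\wedge\zeta$ lie in $\mathfrak g$, and

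$$[\xi\wedge\eta,\bar\xi\wedge\zeta]=-\eta\wedge\zeta+(\eta,\zeta)\,\bar\xi\wedge\xi .$$

Exchanging $\eta$ and $\zeta$ and subtracting gives $\eta\wedge\zeta\in\mathfrak g$.

The argument holds for every admissible $w$, so it can be repeated with the lattice turned through a right angle. This gives all wedges of vectors supported off $\pm p_0^\perp$.

It remains to treat $\eta$ supported on $\pm p_0$ and $\zeta$ supported on $\pm p_0^\perp$. Take a unit vector $\chi\in\mathcal H$ supported off these four sites. Then $[\eta\wedge\chi,\chi\wedge\zeta]=\eta\wedge\zeta$. ∎

### C. Using a prescribed potential

Let $\mathcal G$ be the group generated by the operators $e^{L(a)}$, $a\in U$.

**Lemma 5.** *Suppose $h,h'\in\mathcal H$ have the same $W$ when $B<\infty$, or the same $G(v)$ when $B=\infty$. Then $h'$ lies in the closure of $\mathcal Gh$.*

*Proof.* Let $\mathfrak G$ be the set of bounded skew operators $Z$ on $\mathcal H$ such that every $e^{tZ}$ lies in the strong closure of $\mathcal G$. The product formulas for sums and commutators make $\mathfrak G$ a Lie algebra. It is closed under bounded strong limits, and its complexification $\mathfrak G_{\mathbb C}$ contains every $L_s$.

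If $B<\infty$, Lemma 4 shows that $\mathfrak G$ contains the generator of every plane rotation. One such rotation takes $h$ to $h'$.

Let $B=\infty$, and work in the variable $v$. There $L_s=J_0(|s|v)S_s$, where $S_s$ is $S_s^w$ with $w\equiv1$. Put $Z_0=e_{p_0}\wedge e_{p_1}$ and

$$\mathcal R=\{f\in L^\infty(0,\infty):f(v)Z_0\in\mathfrak G_{\mathbb C}\}.$$

The computation of $\Theta$ in Lemma 4 shows that $\mathcal R$ contains $J_0(|p_0|v)J_0(|p_1|v)$, which is nonzero almost everywhere. Also

$$[S_s,S_{-s}]e_l=d_s(l)e_l,\qquad d_s(l)=(s\times l)^2\big(1_{l+s\in\mathbb K}-1_{l-s\in\mathbb K}\big).$$

For $s=(0,1)$ and $s=(0,2)$, the sites $p_0+s$ and $p_1+s$ lie outside $\mathbb K$, while $p_0-s$ and $p_1-s$ lie inside. Hence $d_s(p_0)+d_s(p_1)<0$. Bracketing with $[L_s,L_{-s}]$ shows that $\mathcal R$ is stable under multiplication by both components of

$$\gamma(v)=\big(J_0(v)^2,\;J_0(2v)^2\big).$$

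We claim that $\gamma$ is injective outside a countable set. Modulo $\pi$, the positive zeros of $J_0$ lie in $(3\pi/4,7\pi/8)$ and those of $J_1$ lie in $(\pi/8,\pi/4)$ [16]. Twice such a zero lies in $(\pi/4,3\pi/4)$ modulo $\pi$, so it is not a zero of $J_0J_1$. Therefore neither $\gamma$ nor $\gamma'$ vanishes for $v>0$.

Consider the set $\{(v,v')\in(0,\infty)^2:\gamma(v)=\gamma(v')\}$. Two regular analytic arcs whose intersections accumulate coincide locally. Near a non-isolated point, the set is thus the graph of an analytic diffeomorphism $v'=\sigma(v)$.

Continue $\sigma$ to the left as far as possible, down to $v_0\ge0$. Being monotone, it has a limit $v_0'$ there. This limit is finite, since $\gamma(\infty)=0\ne\gamma(v_0)$. If $v_0$ and $v_0'$ were both positive, $\sigma$ would continue further. So one of them is zero. Then both are zero, because $|J_0|<1$ away from the origin. As $J_0^2$ is strictly decreasing near the origin, $\sigma(v)=v$ there, and hence everywhere by analyticity. All off-diagonal points of the set are therefore isolated, which proves the claim.

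It follows that $\gamma$ generates the Borel sets, up to null sets. The functions $f$ with $f\mathcal R\subset\mathcal R$ form a unital algebra that contains the components of $\gamma$ and is closed under bounded almost everywhere limits. By the monotone class theorem this algebra is $L^\infty$. Since $\mathcal R$ has an almost everywhere nonzero element, $\mathcal R=L^\infty$.

The matrices $Z$ with $L^\infty Z\subset\mathfrak G_{\mathbb C}$ thus form a nonzero subspace of $so(U)_{\mathbb C}$. This subspace is stable under each $\operatorname{ad}S_s$, because $J_0(|s|v)\ne0$ almost everywhere. By Lemma 4 it is an ideal, and $so(U)_{\mathbb C}$ is simple. Hence $\mathfrak G$ contains every bounded measurable function $Z(v)\in so(U)$.

Finally, $|\hat h(v)|=|\hat h'(v)|$ almost everywhere. We can therefore choose $Z(v)$ measurably, with norm at most $\pi$, so that $e^{Z(v)}\hat h(v)=\hat h'(v)$. ∎

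### D. Using the self-consistent potential

In (4) the potential is determined by $g$. We recover control over it from the asymptotics $J_0(x)=O(x^{-1/2})$. A product of two Bessel functions just fails to lie in $L^2(v\,dv)$, while a product of three does lie in it. As a result, $A(g)$ is not bounded in terms of $E$ and $W$, but its time derivative is.

For $b,r,r'>0$, positivity of the kernels and Plancherel's theorem give

$$
|(M_rM_{r'}u)(b)|\le(C_rC_{r'}|u|)(b)\le\|J_0(bv)J_0(rv)J_0(r'v)\|_{L^2(v\,dv)}\,\|u\| .
$$

So $\Lambda(a,h)=A(L(a)h)$ extends to a bounded bilinear map $U\times\mathcal H\to so(U)$. Consider the system

$$\dot a=Aa,\qquad\dot A=\Lambda(a,h),\qquad\dot h=L(a)h\tag{10}$$

on $U\times so(U)\times\mathcal H$. It is a quadratic ordinary differential equation on a Hilbert space. It conserves $|a|$ and $\|h\|$, so $\dot A$ stays bounded and the flow is global and continuous. Every solution of (4) gives a solution $(a(g),A(g),g)$ of (10).

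Let $\mathcal T$ be the closure of the linear space $\{(a(g),A(g),g):g\in X\}$. By continuity of the flow, every solution of (10) starting in $\mathcal T$ satisfies

$$(a(0),h(0))\rightsquigarrow(a(t),h(t))\qquad(t\ge0).\tag{11}$$

The projection $\mathcal T\to\bar X$ has dense range. The range is also closed, because the sum of $\mathcal T$ and the finite-dimensional space $so(U)$ is closed. So the projection has a bounded linear right inverse, which we write as $(a,h)\mapsto(a,A_0(a,h),h)$.

Put $w_k=(\beta_k/|k|)^{1/2}$ and

$$\mathfrak a=\Big\{\sum_{q\in\mathbb K}\nu_qS_q^w:\ \nu_{-q}=\bar\nu_q\Big\}\subset so(U).$$

**Lemma 6.** *$(0,Z,0)\in\mathcal T$ for every $Z\in\mathfrak a$.*

*Proof.* Take a smooth $\psi\ge0$ supported in $(1,2)$ with $\int\psi=1$. Define

$$\psi_n(t)=\frac{1}{n\sqrt t}\,\psi\Big(\frac{-\ln t}{n}\Big)\quad(t>0),$$

and $\psi_n(t)=0$ for $t\le0$. Its support lies in $(e^{-2n},e^{-n})$, and

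$$\int\psi_n\,t^{-1/2}dt=1,\qquad\int\psi_n\,dt\le e^{-n/2},\qquad\int\psi_n^2\,dt=\frac1n\int\psi^2 .$$

Let $\rho_n(c)=\sum_{c_0}\psi_n(c^2-c_0^2)$, where $c_0$ runs over the distinct values of $\big||k|-|p|\big|$ with $k,p\in\mathbb K$. These values lie in $[0,B)$. We have $\|\rho_n\|\to0$, and for large $n$ the function $\rho_n$ vanishes at every $|q|$, $q\in\mathbb K$.

Fix $k$ and $p$. By (3), the term with $c_0=\big||k|-|p|\big|$ contributes to $(M_{|p|}\rho_n)(|k|)$ the amount

$$\frac1\pi\int\frac{\psi_n(t)\,dt}{\sqrt{t\,(4|k||p|-t)}}\longrightarrow\frac1{2\pi\sqrt{|k||p|}} .$$

On the supports of the other terms the kernel stays bounded as $n\to\infty$, so their contributions tend to zero.

Take $g^n_q=-2\pi\nu_q\rho_n$. Then $a(g^n)=0$ for large $n$, and $\|g^n\|\to0$. Comparing (5) with (7) gives $A(g^n)\to\sum_q\nu_qS_q^w$. ∎

*Proof of the Theorem.* Write $z\Rightarrow z'$ if a finite chain of relations $\rightsquigarrow$ leads from $z$ to $z'$.

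First we rotate the potential. For $Z\in\mathfrak a$, start (10) at $(a,A_0(a,h)+\lambda Z,h)$, which lies in $\mathcal T$ by Lemma 6. Run it for the time $1/\lambda$. During this time $A=\lambda Z+O(1)$, and $h$ changes by $O(1/\lambda)$. Letting $\lambda\to\infty$ in (11) gives

$$(a,h)\rightsquigarrow(e^Za,h).\tag{12}$$

By case (b) of Lemma 4, $\mathfrak a$ generates $so(U)$. In a connected Lie group, every element is a finite product of exponentials from any subspace that generates the Lie algebra [17]. Therefore

$$(a,h)\Rightarrow(a',h)\qquad\text{whenever }|a'|=|a| .\tag{13}$$

Next we hold the potential nearly fixed. Start (10) at $(a,A_0(a,h),h)$ and run it for a time $\tau\le1$. On this interval $A$ is bounded, so $|a(t)-a|\le Ct$. Duhamel's formula gives

$$\|h(\tau)-e^{\tau L(a)}h\|\le C\tau^2 .$$

The constants depend only on the conserved quantities $|a|$ and $\|h\|$. Use (13) to reset $a(\tau)$ to $a$, and repeat $n$ times with $\tau=t/n$. Since $e^{\tau L(a)}$ is an isometry, the errors add. We obtain

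$$(a,h)\Rightarrow(a,h_n),\qquad\|h_n-e^{tL(a)}h\|\le Ct^2/n .$$

If $E>0$, Eq. (13) makes every direction of $a$ available, and $t\ge0$ is arbitrary. Every point of $\mathcal Gh$ can thus be approached by chains. Lemma 5 and a last use of (13) prove (i).

For (ii), continuity gives $F(z')\le F(z)$ whenever $z\rightsquigarrow z'$. By (i), this inequality holds for any two equivalent points with $E>0$. Exchanging the points gives equality. For equivalent points $(0,h)$ and $(0,h')$, apply this to $(\varepsilon a,h)$ and $(\varepsilon a,h')$ with $a\ne0$, and let $\varepsilon\to0$. ∎

### E. on the spectral transfer

Let $B<\infty$, and let $F$ be a conserved quadratic form that is bounded on $\bar X$. By the Theorem, $F(a,0)$ is a multiple of $E$ and $F(0,h)$ is a multiple of $W$. The cross term vanishes, since $F(-a,h)=F(a,h)$. Thus

$$F=\gamma_EE+\gamma_WW .$$

This proves the conjecture of Ref. [6] for the present truncations, and shows that the exponent of its canonical ensemble is the only quadratic choice in this class. In particular, a bounded form $W_T$ is rugged only if it reduces to a multiple of $W$ on the truncated space.

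The Theorem also excludes constraints in the form of inequalities. No continuous centroid, flux or entropy functional is monotone along all solutions unless it is a function of the listed invariants, and hence constant in time. Any preferred direction of transfer must come from statistics, forcing or collisions.

A similar statement holds for stability. Let $\mathcal C\subset\{E>0\}$ be closed in $\bar X$, and suppose that solutions starting sufficiently near $\mathcal C$ stay arbitrarily near it. Then $z\in\mathcal C$ and $z\rightsquigarrow z'$ imply $z'\in\mathcal C$. By (i), $\mathcal C$ is a union of whole equivalence classes. So no steady state with $E>0$ is Lyapunov stable in this norm. Neither is the set of states with a given $E>0$ condensed on the lowest shell.

Finally, the line $b=|k|$ carries all of $E$ but none of $W$. By (13), the energy can be redistributed over the wavevectors in any way with $h$ unchanged. A constraint of Fjørtoft type, as in Plunk and Tatsuno [8], therefore needs an ingredient beyond these two invariants. One such ingredient is a finite resolution in $b$, which gives the diagonal modes a finite share of $W$.

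## III. DISCUSSION

The two truncations are now described by complete lists. The Fourier cutoff leaves $E$ and $G(v)$, the invariants used in Ref. [5]. Any finite Hankel cutoff $B\ge N$, however high, reduces the continuum $G(v)$ to the single number $W$. The reason is the edge of the band. The operators $C_r$ commute, but their truncations do not, and Lemmas 2 and 3 show that their commutators at the edge are enough to couple the whole band.

Some restriction on the class of functionals is necessary. Suppose the phase space is enlarged to piecewise continuous fields. Each $M_r$ maps bounded functions to functions continuous for $b>0$, so every jump of $g_k(b)$ is conserved by (4). These jumps are linear invariants, continuous in the supremum norm. Continuity in $(E+W)^{1/2}$ excludes them and retains the spectral quantities of physical interest.

This norm is also essential to the proof. Equation (12) shows that the flow is not continuous in it, and the perturbations of Lemma 6 are small in the unweighted $W$ but not in a norm weighted by the inverse Maxwellian. We make no claim about functionals that are continuous only in such stronger norms. We have also not treated additional lower cutoffs in $k$ or $b$, or the finite Bessel series of Ref. [6].

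The chains in the Theorem contain small jumps, so they do not establish ergodicity or relaxation to the absolute equilibrium. They do show that neither property can fail because of an overlooked invariant or monotone quantity that is continuous in the energy norm.
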